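\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ec}{\mathbb{E}_{\mathcal{F}^c}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\Kalman}{\mathcal{K}}
\newcommand{\Chat}{\widehat{C}}
\newcommand{\Khat}{\widehat{K}}
\newcommand{\PL}{\mathbf{P}_L}
\newcommand{\PS}{\mathbf{P}_S}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ran}{range}

\begin{document}
\title{Sharp stability thresholds and optimal covariance fidelity for two-scale reduced random Kalman filters}
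\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two-scale reduced Kalman filters keep a full covariance for the large scale variables only. Majda and Tong proved that the covariance estimators of two such filters, RKF and DRKF, control the true error with dimension free constants. For RKF they assumed that the reduction strictly enlarges the covariance. This never happens without inflation, nor when the small scale prior is the equilibrium covariance and the small scales outnumber the observations. We remove this assumption. In terms of two constants that measure the small scale feedback, we find the exact range in which RKF is guaranteed to be faithful, and the best constant in its covariance bound, for every inflation $r\geq1$. If the large scales do not force the small ones, the threshold for the small scale memory $\rho$ is $\frac12(1+\sqrt{1-1/r})$, whatever the observations and the large scale dynamics. Beyond it the filter can diverge exponentially. Without inflation the best time-uniform constant is $1/(1-2\rho)$. For DRKF we remove the spectral gap assumption and obtain the optimal constants, both for the Mahalanobis error and for the full error covariance. As a consequence, the uninflated filters are within explicit dimension free factors of the optimal filter.
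\end{abstract}

\section{Introduction}
Data assimilation for geophysical and engineering models often involves state vectors so long that the Kalman covariance can be neither stored nor updated. When the model has a multiscale structure, a common remedy is to keep a full covariance for a few large scale variables and to describe the others by prescribed statistics. Filters of this kind perform well on stochastic turbulence \cite{MH12}. However, the reduction is a model error, so the covariance that the filter reports is no longer the covariance of its error. The problem of \emph{covariance fidelity} is to decide whether the first still controls the second, uniformly in time and dimension.

Majda and Tong \cite{MT} studied this problem for the dynamically decoupled reduced Kalman filter (DRKF) and the general reduced Kalman filter (RKF). Their tool is the dissipation of the Mahalanobis error, a mechanism that goes back to \cite{Bou93,RGYU99} and has since been applied to ensemble filters \cite{MT18,Tong18}. Other covariance truncations have been analyzed by perturbation. Pogorelyuk, Rowley and Kasdin \cite{PRK19} prove stability of a block diagonal filter under small coupling, and note that it can be unstable in general. Cheng, Sanz-Alonso and Waniorek \cite{CSW26} obtain time-uniform accuracy of a localized ensemble filter for weakly interacting blocks. We know of no later improvement of the bounds in \cite{MT} for RKF and DRKF.

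This paper determines how far those bounds can be extended. We replace the main hypothesis on RKF by an explicit inequality between three numbers, and show that this inequality is necessary for a uniform bound. We also compute the best constants in the covariance bounds for both filters. The rest of this section describes the setting and the results.

\subsection{Kalman filtering with random coefficients}
Following \cite{Bou93,MT}, we consider the system
\begin{equation}\label{sys}
X_{n+1}=A_nX_n+B_n+\xi_{n+1},\qquad Y_{n+1}=H_nX_{n+1}+\zeta_{n+1},
\end{equation}
with $X_n\in\reals^d$, $Y_n\in\reals^q$ and $q\leq d$. The noises are $\xi_{n+1}\sim\N(0,\Sigma_n)$ and $\zeta_{n+1}\sim\N(0,\sigma_n)$, with $\sigma_n$ nonsingular. The coefficients $(A_n,B_n,\Sigma_n,H_n,\sigma_n)$ are random and known to the filter. The Kalman filter covariance follows
\[
R_{n+1}=\Kalman_n(A_nR_nA_n^T+\Sigma_n),\qquad
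\Kalman_n(C)=C-CH_n^T(\sigma_n+H_nCH_n^T)^{-1}H_nC.
\]

\subsection{Two-scale reduced filters}
Split $X_n$ into $p$ large scale variables $X_n^L$ and $d-p$ small scale variables $X_n^S$. Let $\PL,\PS$ be the corresponding projections, and write $H_n=[H_n^L,H_n^S]$. Both filters use an inflation $r\geq1$. The case $r=1$, which is excluded in \cite{MT}, is allowed here.

\subsubsection{Dynamically decoupled reduced Kalman filter}
Suppose $A_n=\diag(A_n^L,A_n^S)$ and $\Sigma_n=\diag(\Sigma_n^L,\Sigma_n^S)$. DRKF propagates the small scale statistics without filtering them, and counts the small scale fluctuation as observation noise:
\begin{equation}\label{DRKF}
\begin{gathered}
\mu^S_{n+1}=A_n^S\mu_n^S+B_n^S,\qquad V_{n+1}=A_n^SV_n(A_n^S)^T+\Sigma_n^S,\\
\sigma_n^L=\sigma_n+H_n^SV_{n+1}(H_n^S)^T,\qquad \Chat^L_{n+1}=A_n^LC_n^L(A_n^L)^T+\Sigma_n^L,\\
K^L_{n+1}=\Chat^L_{n+1}(H_n^L)^T\big(\sigma_n^L+H_n^L\Chat^L_{n+1}(H_n^L)^T\big)^{-1},\qquad C^L_{n+1}=r(I-K^L_{n+1}H_n^L)\Chat^L_{n+1},\\
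\mu^L_{n+1}=(I-K^L_{n+1}H_n^L)(A_n^L\mu_n^L+B_n^L)+K^L_{n+1}(Y_{n+1}-H_n^S\mu^S_{n+1}).
\end{gathered}
\end{equation}
Its error is $e_n^L=X_n^L-\mu_n^L$.

\subsubsection{General reduced Kalman filter}
RKF needs no decoupling. Fix $D_S=\PS D_S\PS$, positive definite on the small scales, and put $Q_n=A_nD_SA_n^T+\Sigma_n$. The recursion is
\begin{equation}\label{RKF}
\begin{gathered}
\Chat_{n+1}=A_nC_nA_n^T+Q_n,\qquad \Khat_{n+1}=\Chat_{n+1}H_n^T(\sigma_n+H_n\Chat_{n+1}H_n^T)^{-1},\\
\mu_{n+1}=(I-\Khat_{n+1}H_n)(A_n\mu_n+B_n)+\Khat_{n+1}Y_{n+1},\\
C^a_{n+1}=\Kalman_n(\Chat_{n+1}),\qquad C_{n+1}=r\PL C^a_{n+1}\PL .
\end{gathered}
\end{equation}
Its error is $e_n=X_n-\mu_n$. We call $C_n^a$ the analysis covariance, and $C_n^+=C_n+D_S$ the reduced covariance.

\subsection{Covariance fidelity}\label{sec:intro}
Write $\|x\|_C^2=x^TC^{-1}x$ for the squared Mahalanobis norm. The main theorem of \cite{MT} (Theorem 1.1 there, made precise in Theorems 2.1, 2.2 and 3.1) has two parts. For RKF it assumes \emph{acceptable reduction}:
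\begin{equation}\label{accept}
C_n^a\preceq\beta^*C_n^+\quad\text{for all }n\geq n_0,\text{ with }\beta^*<1 .
\end{equation}
It concludes that $\limsup\E\|e_n\|^2_{C_n^+}\leq 2d/(1-\beta^*)$. If the noises are independent of the coefficients, it also concludes that $C_n^+$ eventually dominates the error covariance. For DRKF it assumes $r>1$ and a small scale spectral gap $\rho^2<1$, and gives
\begin{equation}\label{oldD}
\limsup_{n\to\infty}\E\|e_n^L\|^2_{C_n^L}\leq\frac{2p(1+\gamma)}{r-1}+\frac{4\rho\sqrt r\,p\gamma}{(\sqrt r-1)(1-\rho)},
\end{equation}
where $\gamma\leq1$ is the share of the small scales in $\sigma_n^L$.

Condition \eqref{accept} excludes the most natural versions of RKF. If $r=1$, the two matrices in \eqref{accept} have the same large scale block, so it fails. Next let $D_S$ be the equilibrium covariance, meaning $\PS Q_n\PS=D_S$, and let $q<d-p$. Then some small scale vector $f\neq0$ has $H_n\Chat_{n+1}f=0$. For this vector $f^TC^a_{n+1}f=f^T\Chat_{n+1}f\geq f^TC^+_{n+1}f$, so \eqref{accept} fails for every $r$.

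We use instead two constants $\rho,\delta\geq0$ such that
\begin{equation}\label{feedback}
A_n\PS Q_{n-1}\PS A_n^T\preceq\rho^2Q_n,\qquad
A_n\PS A_{n-1}C_{n-1}A_{n-1}^T\PS A_n^T\preceq\delta^2Q_n .
\end{equation}
The first measures the memory of the small scales. For decoupled dynamics with equilibrium $D_S$, it is the square root of the spectral gap. The second measures how much large scale uncertainty returns after passing through the small scales. It vanishes if $\PS A_n\PL\equiv0$, even when the small scales force the large ones. In that case \eqref{feedback} involves neither the observations nor the filter covariance. Define
\begin{equation}\label{Lambda}
\Lambda=\max_{0\leq\theta\leq\pi/2}\Big(\frac{\cos\theta}{\sqrt r}+\delta\sin\theta\cos\theta+\rho\sin^2\theta\Big),\qquad
\rho_*=\frac{1+\sqrt{1-1/r}}2 .
\end{equation}
Our main result is summarized as follows.

\begin{theorem}\label{thm:main}
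Let $r\geq1$.
\begin{enumerate}[(a)]
\item The RKF error $\frac1d\E\|e_n\|^2_{C_n^a}$ is bounded, uniformly in time and over all systems with \eqref{feedback} and $\E\|e_0\|^2_{C_0^+}\leq d$, if and only if $\Lambda<1$. In that case $\limsup\E\|e_n\|^2_{C_n^a}\leq2(d+q)/(1-\Lambda^2)$. If $\Lambda>1$, RKF can diverge exponentially.
\item Suppose the noises are system independent and $C_0^+$ dominates the initial error. Then $\Ec e_n\otimes e_n\preceq\kappa_nC_n^a$, where $\kappa_n=\kappa_n(r,\rho,\delta)$ is given by the scalar recursion \eqref{kappa} and is best possible for every $n$. If $\delta=0$, then $\kappa_n$ is bounded if and only if $\rho<\rho_*$, and then $\kappa_n\leq\rho_*/(\rho_*-\rho)$. If also $r=1$, then $\kappa_n\to1/(1-2\rho)$.
\item Under \eqref{accept}, the bound $2d/(1-\beta^*)$ improves to $\beta^*d/(1-\beta^*)$. This is optimal up to the factor $(d-1)/d$.
\item For DRKF with $r>1$, the bound \eqref{oldD} improves to $p/(r-1)$, with no spectral gap, and this is optimal. For system independent noises and $r\geq1$, the whole error covariance is dominated by $\kappa^DC_n^L$, with the best possible constant $\kappa^D$ given by \eqref{kappaD}.
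\end{enumerate}
\end{theorem}
The formal statements are in Sections \ref{sec:RKF} and \ref{sec:DRKF}. Remark \ref{rem:plus} converts the bounds in terms of $C_n^a$ into bounds in terms of $C_n^+$.

The proof for RKF starts from the classical fact that a Kalman update is an orthogonal projection in whitened variables \cite{KSH00}. The new point is that the angle of the projected vector controls both how much error the update retains and how much is fed back through the small scales. This reduces the matrix problem exactly to a scalar one. The threshold $1/2$ at $r=1$ is reminiscent of the positive real conditions in recursive identification \cite{Lju77}. For DRKF, it is known that a bound on the noise spectral density yields a conservative Kalman covariance \cite{LGJ20,GJL20}. At $r=1$ our constant $\kappa^D$ is the peak spectral density, in agreement with that principle.

\subsection{Comparison with the optimal filter}
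Since our bounds hold without inflation, they allow a direct comparison with $R_n$. Section \ref{sec:optimal} shows that the error covariance of the uninflated RKF with equilibrium prior is at most $\frac{1+\rho}{(1-\rho)(1-2\rho)}R_n$. For DRKF the factor is $\big(\frac{1+\rho^2}{1-\rho^2}\big)^2$. No observability or bound on the coefficients is required.

\subsection{Preliminaries}
Sections \ref{sec:RKF} and \ref{sec:DRKF} treat RKF and DRKF, each with examples that prove optimality. Section \ref{sec:optimal} contains the comparison with the optimal filter, and Section \ref{sec:example} an application to turbulence. Three elementary lemmas are collected in the appendix.

We write $x\otimes x=xx^T$, and $A\preceq B$ if $B-A$ is positive semidefinite. Negative powers of a singular matrix are taken on its range, and $\|x\|_C=\infty$ if $x\notin\ran C$. The filter initializations are deterministic, with $C_0=\PL C_0\PL$, and with $C_0^+$ and $C_0^L$ positive definite.

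Let $\F_n^c$ be generated by the coefficients up to time $n$, and let $\F^c=\vee_n\F_n^c$. Let $\F_n$ be generated by $\F_n^c$, $X_0$ and the noises up to time $n$, and let $\E_n$ be the corresponding conditional expectation. We always assume that, given $\F_n$, the noises $\xi_{n+1}$ and $\zeta_{n+1}$ are independent with the Gaussian laws above. So the coefficients may depend on the past in any way. The noises are \emph{system independent} if the same holds given $\F^c\vee\F_n$, as it does for deterministic coefficients. Conditional expectation given $\F^c$ is denoted by $\Ec$.

\section{Covariance fidelity of RKF}\label{sec:RKF}
Since $\ran(A_n\PS)\subset\ran Q_n$, at each time \eqref{feedback} holds with some finite constants. The following assumption names bounds for them.

\begin{assumption}[Small scale feedback]\label{aspt}
The inequalities \eqref{feedback} hold a.s.\ for all $n\geq1$.
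\end{assumption}

For angles in $[0,\pi/2]$, put
\[
g(\phi)=\delta\cos\phi+\rho\sin\phi,\qquad m(\theta,\phi)=r^{-1/2}\cos\theta+g(\phi)\sin\theta ,
\]
so that $\Lambda=\max_\theta m(\theta,\theta)$. If $\delta=0$, then $m(\theta,\theta)$ is a quadratic in $\cos\theta$, and
\begin{equation}\label{Lambda0}
\Lambda=r^{-1/2}\ \text{ if }4r\rho^2\leq1,\qquad \Lambda=\rho+\frac1{4r\rho}\ \text{ otherwise.}
\end{equation}
Note that $4\rho_*(1-\rho_*)=1/r$. Hence for $\delta=0$ and $r>1$, we have $\Lambda<1$ exactly when $\rho<\rho_*$.

Lemma \ref{lem:weight} provides a weight $\alpha\in(0,2]$, equal to $2$ if $\delta=0$, such that
\begin{equation}\label{weight}
G_1(\theta)G_2(\theta)\leq\Lambda^2,\qquad G_1(\theta)=\cos^2\theta+\alpha^{-1}\sin^2\theta,\quad G_2(\theta)=r^{-1}+\alpha g(\theta)^2 .
\end{equation}
We fix this weight and set $c=\max\{\alpha,1/\alpha\}$.

\subsection{The update as an orthogonal projection}
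We work in $\reals^d\times\reals^d\times\reals^q$. For a vector $w$ in this space, $w'$ denotes the first block and $w''$ the last two. The \emph{angle} of $w$ is the $\theta\in[0,\pi/2]$ with $|w'|=|w|\cos\theta$ and $|w''|=|w|\sin\theta$, chosen arbitrarily if $w=0$. For $n\geq0$ define
\[
L_{n+1}=[A_nC_n^{1/2},\,Q_n^{1/2},\,0],\qquad J_{n+1}=H_nL_{n+1}+[0,\,0,\,\sigma_n^{1/2}],
\]
and let $\Pi_{n+1}=I-J_{n+1}^T(J_{n+1}J_{n+1}^T)^{-1}J_{n+1}$ be the orthogonal projection onto $\ker J_{n+1}$. The whitened error is
\begin{equation}\label{z}
z_{n+1}=S_ne_n+\chi_{n+1},\qquad
S_n=\begin{bmatrix}C_n^{-1/2}\\ Q_n^{-1/2}A_n\PS\\ 0\end{bmatrix},\qquad
\chi_{n+1}=\begin{bmatrix}0\\ Q_n^{-1/2}\xi_{n+1}\\ \sigma_n^{-1/2}\zeta_{n+1}\end{bmatrix}.
\end{equation}
From $Q_n=A_nD_SA_n^T+\Sigma_n$ we have
\begin{equation}\label{noise}
\E_n\chi_{n+1}\otimes\chi_{n+1}\preceq\diag(0,I,I),\qquad S_0C_0^+S_0^T+\E_0\chi_1\otimes\chi_1\preceq I .
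\end{equation}

\begin{lemma}\label{lem:proj}
For $n\geq1$, $e_n=L_n\Pi_nz_n$ and $C_n^a=L_n\Pi_nL_n^T$. Under Assumption \ref{aspt}, every $w\in\ran\Pi_n$ with angle $\phi$ satisfies
\begin{equation}\label{blocks}
|(S_nL_nw)'|\leq r^{-1/2}|w|,\qquad |(S_nL_nw)''|\leq g(\phi)|w| .
\end{equation}
\end{lemma}
\begin{proof}
Suppose $\PL e_n\in\ran C_n$, which is true for $n=0$. The range of $Q_n$ contains those of $A_n\PS$ and $\Sigma_n$. Therefore $L_{n+1}z_{n+1}=A_ne_n+\xi_{n+1}$ is the forecast error, and $J_{n+1}z_{n+1}$ is the innovation. Also $\Chat_{n+1}=L_{n+1}L_{n+1}^T$ and $\Khat_{n+1}=L_{n+1}J_{n+1}^T(J_{n+1}J_{n+1}^T)^{-1}$. This gives both identities at time $n+1$. They imply $\PL e_{n+1}\in\ran(\PL L_{n+1}\Pi_{n+1})=\ran C_{n+1}$, which closes the induction.

The first bound in \eqref{blocks} follows from
\[
(C_n^{-1/2}L_n\Pi_n)(C_n^{-1/2}L_n\Pi_n)^T=C_n^{-1/2}\PL C_n^a\PL C_n^{-1/2}\preceq r^{-1}I .
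\]
By \eqref{feedback}, the first two blocks of $Q_n^{-1/2}A_n\PS L_n$ have norms at most $\delta$ and $\rho$, and the third is zero. So $|(S_nL_nw)''|\leq\delta|w'|+\rho|w''|$.
\end{proof}

\begin{remark}\label{rem:plus}
Let $s_n=\|D_S^{-1/2}C_n^aD_S^{-1/2}\|$. Treating the two scales separately gives $\|(C_n^+)^{-1/2}L_n\Pi_n\|^2\leq r^{-1}+s_n$, that is, $C_n^a\preceq(r^{-1}+s_n)C_n^+$. So the bounds below transfer to $C_n^+$ whenever $s_n$ is bounded, with no smallness required. If $\PS A_n\PL\equiv0$ and $\PS Q_n\PS\preceq D_S$, then $s_n\leq1$. For the large scale block nothing is needed, since $\PL C_n^a\PL=C_n/r$.
\end{remark}

\subsection{Second moment with system independent noises}
For angles $\theta_1,\dots,\theta_n\in[0,\pi/2]$, define
\begin{equation}\label{kappa}
u_1=1,\qquad u_{k+1}=\sin^2\theta_{k+1}+m(\theta_{k+1},\theta_k)^2u_k,\qquad \kappa_n=\max_{\theta_1,\dots,\theta_n}u_n .
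\end{equation}

\begin{theorem}\label{thm:cov}
Suppose Assumption \ref{aspt} holds, the noises are system independent, and $\Ec e_0\otimes e_0\preceq(1+\psi)C_0^+$ with $\psi\geq0$. Then for all $n\geq1$,
\[
\Ec e_n\otimes e_n\preceq\big(\kappa_n+c\psi\Lambda^{2(n-1)}\big)C_n^a\quad a.s.
\]
\end{theorem}
\begin{proof}
Fix $f\in\reals^d$ and define, backward in time,
\[
\ell_n=\Pi_nL_n^Tf,\qquad \ell_k=\Pi_kL_k^TS_k^T\ell_{k+1},\quad 1\leq k<n .
\]
These vectors are $\F^c$-measurable, and $|\ell_n|^2=f^TC_n^af$. By Lemma \ref{lem:proj} and \eqref{z},
\[
f^Te_n=\ell_1^Tz_1+\sum_{k=2}^n\ell_k^T\chi_k .
\]
Given $\F^c$, these terms are orthogonal in $L^2$. Let $\theta_k$ be the angle of $\ell_k$. Then \eqref{noise} gives
\begin{equation}\label{var}
\Ec(f^Te_n)^2\leq(1+\psi)|\ell_1|^2+\sum_{k=2}^n|\ell_k|^2\sin^2\theta_k .
\end{equation}
Since $\ell_k\in\ran\Pi_k$, \eqref{blocks} yields
\[
|\ell_k|^2=\ell_{k+1}^TS_kL_k\ell_k\leq m(\theta_{k+1},\theta_k)\,|\ell_{k+1}|\,|\ell_k| .
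\]
Hence $|\ell_j|^2\leq M_j|\ell_n|^2$, where $M_j=\prod_{k=j}^{n-1}m(\theta_{k+1},\theta_k)^2$. Unrolling \eqref{kappa} gives $u_n=M_1+\sum_{j=2}^nM_j\sin^2\theta_j$. So the right side of \eqref{var} is at most $(u_n+\psi M_1)|\ell_n|^2$.

By Cauchy--Schwarz and \eqref{weight}, $m(\theta,\phi)^2\leq G_1(\theta)G_2(\phi)\leq\Lambda^2G_1(\theta)/G_1(\phi)$. The product therefore telescopes:
\begin{equation}\label{tele}
M_j\leq\Lambda^{2(n-j)}G_1(\theta_n)/G_1(\theta_j).
\end{equation}
As $G_1$ lies between $1$ and $1/\alpha$, we get $M_1\leq c\Lambda^{2(n-1)}$.
\end{proof}

The next result determines exactly when $\kappa_n$ is bounded.

\begin{proposition}\label{prop:kappa}\leavevmode
\begin{enumerate}[(i)]
\item If $\Lambda<1$, then $\kappa_n\leq c\Lambda^{2(n-1)}+2/(1-\Lambda^2)$.
\item If $\delta=0$ and $\rho<\rho_*$, then
\[
\frac1{2(\rho_*-\rho)}\leq\liminf_{n\to\infty}\kappa_n\leq\sup_n\kappa_n\leq\frac{\rho_*}{\rho_*-\rho}.
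\]
For $r=1$ both bounds equal $1/(1-2\rho)$.
\item In all other cases $\kappa_n\to\infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) We have $\sin^2\theta_j\leq\alpha G_1(\theta_j)$ and $\alpha G_1(\theta_n)\leq2$. So \eqref{tele} gives $M_j\sin^2\theta_j\leq2\Lambda^{2(n-j)}$, and we sum over $j$.

(ii) If $\rho=0$, then $u_k\leq1$ by induction. Otherwise let $b=\rho/(2(\rho_*-\rho))$ and $a=1+2b=\rho_*/(\rho_*-\rho)$, so that $\rho a/b=2\rho_*$. We claim that $u_k\leq a-b\sin^2\theta_k$. This holds for $k=1$. By Cauchy--Schwarz,
\[
m(\theta_{k+1},\theta_k)^2\leq(a\cos^2\theta_{k+1}+b\sin^2\theta_{k+1})\Big(\frac1{ra}+\frac{\rho^2\sin^2\theta_k}b\Big).
\]
Put $y=1-(b/a)\sin^2\theta_k$, so the induction hypothesis reads $u_k\leq ay$. Using $1/r=4\rho_*(1-\rho_*)$,
\[
\Big(\frac1{ra}+\frac{\rho^2\sin^2\theta_k}b\Big)ay=\Big(\frac1r+4\rho_*^2(1-y)\Big)y=4\rho_*y(1-\rho_*y)\leq1 .
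\]
Thus $u_{k+1}\leq a\cos^2\theta_{k+1}+(1+b)\sin^2\theta_{k+1}=a-b\sin^2\theta_{k+1}$, which proves the claim and the upper bound.

For the lower bound, take a constant angle $\theta$ with $m=m(\theta,\theta)<1$. Then $u_n\to\sin^2\theta/(1-m^2)$, which is at least $\sin^2\theta/(2(1-m))$. If $r>1$, the choice $\sin^2\theta=(2\rho_*-1)/\rho_*$ gives $1-m=(\rho_*-\rho)\sin^2\theta$. If $r=1$, then $1-m=(\frac12-\rho)\theta^2+O(\theta^4)$, and we let $\theta\to0$.

(iii) Here $\Lambda\geq1$. If $\delta>0$ or $4r\rho^2>1$, the maximum in \eqref{Lambda} is attained at some $\theta_*>0$, by the proof of Lemma \ref{lem:weight}. The constant angle $\theta_*$ gives $u_{k+1}\geq u_k+\sin^2\theta_*$. By \eqref{Lambda0}, the only remaining case is $(r,\rho,\delta)=(1,\frac12,0)$. It follows from (ii), because $\kappa_n$ is nondecreasing in $\rho$.
\end{proof}

\subsection{Mahalanobis error dissipation}
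We now allow the coefficients to depend on the past noises.

\begin{theorem}\label{thm:maha}
Suppose Assumption \ref{aspt} holds and $\Lambda<1$. Then for all $n\geq1$,
\[
\E\|e_n\|^2_{C_n^a}\leq c\Lambda^{2(n-1)}\E\|e_0\|^2_{C_0^+}+\frac{2(d+q)}{1-\Lambda^2}.
\]
\end{theorem}
\begin{proof}
Use the weighted norm $|z|_\alpha^2=|z'|^2+\alpha|z''|^2$. Let $w=\Pi_nz_n$ have angle $\theta$. Since $\Pi_n$ is an orthogonal projection,
\[
|w|^2=w^Tz_n\leq|w|\big(|z_n'|\cos\theta+|z_n''|\sin\theta\big).
\]
By Cauchy--Schwarz, $|w|^2\leq G_1(\theta)|z_n|_\alpha^2$. By \eqref{blocks}, $|S_ne_n|_\alpha^2\leq G_2(\theta)|w|^2$. With \eqref{weight} and Lemma \ref{lem:maha}(a), we obtain the pathwise bounds
\begin{equation}\label{contract}
|S_ne_n|_\alpha\leq\Lambda|z_n|_\alpha,\qquad \|e_n\|^2_{C_n^a}\leq|w|^2\leq\max\{1,1/\alpha\}|z_n|_\alpha^2 .
\end{equation}
The vector $S_ne_n$ is $\F_n$-measurable and $\E_n\chi_{n+1}=0$. So \eqref{noise} gives
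\[
\E_n|z_{n+1}|_\alpha^2\leq\Lambda^2|z_n|_\alpha^2+\alpha(d+q),\qquad
\E_0|z_1|_\alpha^2\leq\max\{1,\alpha\}\|e_0\|^2_{C_0^+}+\alpha(d+q).
\]
Iterate, apply the second bound in \eqref{contract}, and use $\alpha\max\{1,1/\alpha\}\leq2$.
\end{proof}

Acceptable reduction depends on the observations, and it may hold for particular systems with $\Lambda\geq1$. In that setting we can sharpen the constant of \cite{MT}.

\begin{theorem}\label{thm:accept}
Under \eqref{accept}, for all $n\geq n_0$,
\[
\E\|e_n\|^2_{C_n^+}\leq(\beta^*)^{n-n_0}\E\|e_{n_0}\|^2_{C_{n_0}^+}+\frac{\beta^*d}{1-\beta^*}.
\]
\end{theorem}
\begin{proof}
Write $e_{n+1}=Fe_n+v$, where $F=(I-\Khat_{n+1}H_n)A_n$ and $v=(I-\Khat_{n+1}H_n)\xi_{n+1}-\Khat_{n+1}\zeta_{n+1}$. Let $W=\E_nv\otimes v$. The Joseph form of the update reads $C^a_{n+1}=FC_n^+F^T+W$. Lemma \ref{lem:maha} then gives
\[
\E_n\|e_{n+1}\|^2_{C^+_{n+1}}\leq\beta^*\E_n\|e_{n+1}\|^2_{C^a_{n+1}}\leq\beta^*\big(\|e_n\|^2_{C_n^+}+d\big).\qedhere
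\]
\end{proof}

\subsection{Exponential stability}
Two runs of RKF that differ only in the initial mean differ at time $n$ by $U_n$ times the initial difference, where $U_0=I$ and $U_{n+1}=(I-\Khat_{n+1}H_n)A_nU_n$.

\begin{corollary}\label{cor:stable}
Under Assumption \ref{aspt}, $\|U_nx\|^2_{C_n^a}\leq c\Lambda^{2(n-1)}\|x\|^2_{C_0^+}$ for all $x$ and $n\geq1$. If $\sup_n\|C_n^a\|<\infty$, then $\limsup\frac1n\log\|U_n\|\leq\log\Lambda$.
\end{corollary}
\begin{proof}
Iterate \eqref{contract} with $e_0=x$, the same coefficients and all noises set to zero.
\end{proof}

\begin{remark}
If $\delta=0$, the weight $\alpha=2$ does not depend on $\rho$. So if \eqref{feedback} holds with a random sequence $\rho_n$, the same proof gives the factor $2\prod_{k=1}^{n-1}\Lambda(r,\rho_k,0)^2$. For stability, the threshold need only be respected on logarithmic average.
\end{remark}

\subsection{Optimality}
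The scalar recursion \eqref{kappa} is realized by actual filters.

\begin{proposition}\label{prop:sharp}
Fix $r\geq1$ and $\rho,\delta\geq0$. Consider deterministic systems with $d=3$ and $p=q=1$ that satisfy Assumption \ref{aspt}, with $e_0\sim\N(0,C_0^+)$.
\begin{enumerate}[(i)]
\item For each $n$, the ratio $\E|\PL e_n|^2/[C_n^a]_{1,1}$ can be arbitrarily close to $\kappa_n$.
\item With constant coefficients and constant $C_n^+$, the spectral radius of $(I-\Khat H)A$ can be arbitrarily close to $\Lambda$. In particular, if $\Lambda>1$, then $\E|e_n|^2$ can grow exponentially.
\end{enumerate}
\end{proposition}
\begin{proof}
Take angles $\theta_k\in[0,\pi/2)$ and a small $\epsilon>0$. Put $o_k=(\cos\theta_k,\sin\theta_k)^T$, $j_k=(-\sin\theta_k,\cos\theta_k)^T$, and
\[
a_k=\Big[r\Big(1-\frac{\sin^2\theta_k}{1+\epsilon}\Big)\Big]^{-1/2},\qquad
Z_k=\begin{bmatrix}a_k&0\\ \delta&0\\ 0&1\end{bmatrix},\qquad
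T=\begin{bmatrix}1&0&0\\ 0&1&\rho\end{bmatrix}.
\]
The system is given by $B_{k-1}=0$ and
\[
A_{k-1}=Z_kT,\quad H_{k-1}=(-a_k^{-1}\sin\theta_k,\,0,\,\cos\theta_k),\quad
\Sigma_{k-1}=\diag(0,0,1-(1+\rho^2)\epsilon),\quad\sigma_{k-1}=\epsilon .
\]
The filter uses $D_S=\epsilon\PS$ and $C_0=\PL$. Then $Q_k=\diag(0,0,1)$ and $H_{k-1}Z_k=j_k^T$. If $C_{k-1}=\PL$, then
\[
\Chat_k=Z_kZ_k^T,\qquad C_k^a=Z_k\Big(I-\frac{j_kj_k^T}{1+\epsilon}\Big)Z_k^T,\qquad [C_k^a]_{1,1}=\frac1r .
\]
So $C_k=\PL$ for all $k$, and both relations in \eqref{feedback} hold with equality. If $\eta_k$ denotes the last coordinate of $\xi_k$, the error follows
\[
e_k=Z_k\Big[\Big(I-\frac{j_kj_k^T}{1+\epsilon}\Big)\big(Te_{k-1}+(0,\eta_k)^T\big)-\frac{j_k\zeta_k}{1+\epsilon}\Big].
\]
The coefficients and noise variances of this recursion are continuous at $\epsilon=0$. At $\epsilon=0$ we have $I-j_kj_k^T=o_ko_k^T$ and $TZ_ko_k=(r^{-1/2},g(\theta_k))^T$. Hence $e_k=\omega_kZ_ko_k$, where
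\[
\omega_{k+1}=m(\theta_{k+1},\theta_k)\omega_k+\eta_{k+1}\sin\theta_{k+1},\qquad \E\omega_1^2=1 .
\]
Thus $\E\omega_n^2=u_n$, and the first coordinate of $e_n$ is $\omega_n/\sqrt r$. Since $u_n$ is continuous in the angles, (i) follows.

For a constant angle $\theta$, the matrix $(I-\Khat H)A$ tends to $Zoo^TT$ as $\epsilon\to0$. This matrix has rank one and eigenvalue $o^TTZo=m(\theta,\theta)$. Choosing $\theta$ near a maximizer proves (ii), because $e_0$ has a nonsingular covariance.
\end{proof}

\begin{remark}
The divergence is not caused by a poor choice of $D_S$. If $\delta=0$, we may delete the middle coordinate, which leaves a decoupled system with $d=2$. The gain depends on $D_S$ and $\Sigma$ only through $Q$. So for $\rho<1$ we may take $D_S=1$ and $\Sigma^S=1-\rho^2$, and $D_S$ is then the exact equilibrium variance. For $r=1$ and $\rho=3/4$, the spectral radius tends to $13/12$. On the same system DRKF has bounded error, by Theorem \ref{thm:Dcov}. Filtering the small scales can therefore destroy stability.
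\end{remark}

The next example shows the cost of coefficients that depend on the noise.

\begin{proposition}\label{prop:adapt}\leavevmode
\begin{enumerate}[(i)]
\item For $r>1$, there is a system satisfying \eqref{accept} with $\beta^*=1/r$ for which $\E\|e_n\|^2_{C_n^+}\to\beta^*(d-1)/(1-\beta^*)$.
\item For $r\geq1$, there is a decoupled system with $\rho=\delta=0$ on which both filters have large scale covariance $I$ and satisfy $\E|e^L_{n+1}|^2=(\E|e_n^L|^2+p-1)/r$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $H_n=0$, $B_n=0$, $\mu_0=0$, $C_0=\PL$, $D_S=\PS$ and $X_0\sim\N(0,I)$, so that $e_n=X_n$. Let $O_n$ be the orthogonal projection onto the line through $X_n$. Put $A_n=r^{-1/2}O_n$ and $\Sigma_n=r^{-1}(I-O_n)$. By induction, $C_n^a=I/r$ and $C_n^+=I$. Also $\E_n|X_{n+1}|^2=(|X_n|^2+d-1)/r$, which gives (i). For (ii), apply the same construction to $X^L$ alone, with $A_n^S=0$ and $\Sigma_n^S=V_0=I$.
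\end{proof}

In (ii) we have $\Lambda^2=1/r$ and $\|e_n\|^2_{C_n^a}\geq r|e_n^L|^2$. So the factor $(1-\Lambda^2)^{-1}$ in Theorem \ref{thm:maha} cannot be removed, and for $r=1$ and $p\geq2$ the error grows linearly. If $r>1$ and $\Lambda\geq1$, then $\kappa_n\to\infty$, and Proposition \ref{prop:sharp}(i) rules out a uniform bound. This completes the proof of Theorem \ref{thm:main}(a)--(c).

\section{Covariance fidelity of DRKF}\label{sec:DRKF}
For DRKF, let $\rho,\gamma\in[0,1]$ be constants such that, a.s.\ for all $n$,
\begin{equation}\label{gap}
A_n^SV_n(A_n^S)^T\preceq\rho^2V_{n+1},\qquad H_n^SV_{n+1}(H_n^S)^T\preceq\gamma\sigma_n^L .
\end{equation}
The values $\rho=\gamma=1$ are always admissible. The spectral gap condition of \cite{MT} is $\rho<1$. Let $\Delta_n=X_n^S-\mu_n^S$, so $\Delta_{n+1}=A_n^S\Delta_n+\xi^S_{n+1}$. With $K=K^L_{n+1}$, recursion \eqref{DRKF} gives
\begin{equation}\label{Drec}
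e^L_{n+1}=F_ne_n^L+v_{n+1},\qquad C^L_{n+1}=r(F_nC_n^LF_n^T+W_n),
\end{equation}
where
\[
\begin{gathered}
F_n=(I-KH_n^L)A_n^L,\qquad v_{n+1}=(I-KH_n^L)\xi^L_{n+1}-K(\zeta_{n+1}+H_n^S\Delta_{n+1}),\\
W_n=(I-KH_n^L)\Sigma_n^L(I-KH_n^L)^T+K\sigma_n^LK^T .
\end{gathered}
\]
The difficulty is that $v_{n+1}$ is correlated with $e_n^L$. A pathwise inequality avoids estimating this correlation.

\begin{theorem}\label{thm:Dmaha}
Let $r>1$.
\begin{enumerate}[(i)]
\item If $\E(\Delta_n\otimes\Delta_n\mid\F_n^c)\preceq V_n$ for all $n$, then
\[
\E\|e_n^L\|^2_{C_n^L}\leq r^{-n}\E\|e_0^L\|^2_{C_0^L}+\frac p{r-1}.
\]
\item Without that hypothesis, suppose $\rho<1$, and that $\E\|e_0^L\|^2_{C_0^L}$ and $\E\|\Delta_0\|^2_{V_0}$ are finite. Then
\[
\limsup_{n\to\infty}\E\|e_n^L\|^2_{C_n^L}\leq\frac1{r-1}\Big(p+\frac{\gamma\rho^2(d-p)}{1-\rho^2}\Big).
\]
\end{enumerate}
\end{theorem}
The hypothesis of (i) holds in the setting of \cite{MT}, where the small scale noise is independent of the coefficients and $V_n$ is the conditional covariance of $X_n^S$.

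\begin{proof}
By \eqref{Drec} and Lemma \ref{lem:maha}(b),
\[
r\|e^L_{n+1}\|^2_{C^L_{n+1}}\leq\|e_n^L\|^2_{C_n^L}+\|v_{n+1}\|^2_{W_n}.
\]
Write $v_{n+1}=\tilde v-KH_n^SA_n^S\Delta_n$. Given $\F_n$, the vector $\tilde v$ is centered, with covariance $W_n-(KH_n^SA_n^S)V_n(KH_n^SA_n^S)^T$. In case (i) this gives $\E(v_{n+1}\otimes v_{n+1}\mid\F_n^c)\preceq W_n$. Hence $\E\|v_{n+1}\|^2_{W_n}\leq p$, and the claim follows by iteration.

In case (ii), \eqref{gap} and Lemma \ref{lem:maha}(c),(d) give
\[
\E_n\|v_{n+1}\|^2_{W_n}\leq p+\gamma\rho^2\|\Delta_n\|^2_{V_n},\qquad
\E_n\|\Delta_{n+1}\|^2_{V_{n+1}}\leq\rho^2\|\Delta_n\|^2_{V_n}+d-p .
\]
We iterate the second inequality and insert the result into the first.
\end{proof}

\begin{remark}
The dependence on $d$ in (ii) is unavoidable. Take $p=q=1$, $A^L=0$, $\Sigma^L=H^L=\sigma=1$, $A^S=\rho I$, $\Sigma^S=(1-\rho^2)I$, $V_0=I$, $\Delta_0\sim\N(0,I)$ and $H_n^S=\Delta_n^T/|\Delta_n|$. For $n\geq1$, the gain is $1/3$ and $C_n^L=2r/3$, while $\E|e_n^L|^2\geq\rho^2(d-1)/9$.
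\end{remark}

For system independent noises we can bound the whole error covariance. Let $\Gamma_{ij}=1$ if $i=j$ and $\Gamma_{ij}=\gamma\rho^{|i-j|}$ otherwise. Define the operator norm on $\ell^2$
\begin{equation}\label{kappaD}
\kappa^D=\|\mathcal T\|,\qquad \mathcal T=\big[r^{-(i+j)/2}\Gamma_{ij}\big]_{i,j\geq1}.
\end{equation}
The matrix $\mathcal T$ is positive semidefinite with trace $1/(r-1)$, and its entries are at most $r^{-1-|i-j|/2}\Gamma_{ij}$. Bounding the norm by the trace and by the row sums gives
\begin{equation}\label{kappaDbound}
\kappa^D\leq\min\Big\{\frac1{r-1},\ \frac1r\Big(1+\frac{2\gamma\rho}{\sqrt r-\rho}\Big)\Big\}.
\end{equation}
The first bound is an equality when $\rho=\gamma=1$, since $\mathcal T$ then has rank one. The second is an equality when $r=1$ and $\rho<1$, since $\mathcal T$ is then Toeplitz.

\begin{theorem}\label{thm:Dcov}
Let $r\geq1$ and let the noises be system independent. Suppose $\Ec e_0^L\Delta_0^T=0$, $\Ec\Delta_0\otimes\Delta_0\preceq V_0$ and $\Ec e_0^L\otimes e_0^L\preceq\psi C_0^L$. Then
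\[
\Ec e_n^L\otimes e_n^L\preceq\max\{\kappa^D,\psi r^{-n}\}\,C_n^L\quad a.s.
\]
For every $(r,\rho,\gamma)$, the constant $\kappa^D$ cannot be lowered. The constant $p/(r-1)$ in Theorem \ref{thm:Dmaha}(i) cannot be lowered either.
\end{theorem}
\begin{proof}
Fix $f\in\reals^p$. Let $f_n=f$, $f_k=F_k^Tf_{k+1}$, and $c_k=(f_k^TW_{k-1}f_k)^{1/2}$. By \eqref{Drec},
\[
f^Te_n^L=f_0^Te_0^L+\sum_{k=1}^nf_k^Tv_k,\qquad
f^TC_n^Lf=r^nf_0^TC_0^Lf_0+\sum_{k=1}^nr^{n+1-k}c_k^2 .
\]
Given $\F^c$, the term $f_0^Te_0^L$ is orthogonal to the others. Also $\widetilde V_k:=\Ec\Delta_k\otimes\Delta_k\preceq V_k$, so $\Ec(f_k^Tv_k)^2\leq c_k^2$.

Put $h_k=(K_k^LH_{k-1}^S)^Tf_k$. By \eqref{gap}, $h_k^TV_kh_k\leq\gamma c_k^2$. For $j<k$, only the small scale terms of $v_j$ and $v_k$ are correlated. With $\Phi=A^S_{k-1}\cdots A_j^S$, we have $\Phi V_j\Phi^T\preceq\rho^{2(k-j)}V_k$, and therefore
\[
\Ec(f_j^Tv_j)(f_k^Tv_k)=h_k^T\Phi\widetilde V_jh_j\leq(h_k^T\Phi V_j\Phi^Th_k)^{1/2}(h_j^TV_jh_j)^{1/2}\leq\gamma\rho^{k-j}c_jc_k .
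\]
Let $b_i=r^{i/2}c_{n+1-i}$ for $i\leq n$ and $b_i=0$ for $i>n$. Then
\[
\Ec(f^Te_n^L)^2\leq\psi f_0^TC_0^Lf_0+b^T\mathcal Tb,\qquad f^TC_n^Lf=r^nf_0^TC_0^Lf_0+|b|^2,
\]
which proves the bound.

For optimality it suffices to treat $\gamma<1$, since the case $\gamma=1$ follows by letting $\gamma\uparrow1$. Take $d=2$, $p=q=1$, and
\[
A^L=1,\quad\Sigma^L=0,\quad A^S=\rho,\quad\Sigma^S=1-\rho^2,\quad V_0=1,\quad H^S=\sqrt\gamma,\quad\sigma=1-\gamma .
\]
Let $e_0^L=0$ and $\Delta_0\sim\N(0,1)$. Then $\sigma^L=1$, and $\eta_k=\zeta_k+\sqrt\gamma\Delta_k$ has $\E\eta_j\eta_k=\Gamma_{jk}$. Writing $H^L_{k-1}=t_k$, the filter becomes
\[
\frac1{C_k^L}=\frac1r\Big(\frac1{C_{k-1}^L}+t_k^2\Big),\qquad
\frac{e_k^L}{C_k^L}=\frac1r\Big(\frac{e_{k-1}^L}{C_{k-1}^L}-t_k\eta_k\Big).
\]
Given $b\neq0$ supported on $\{1,\dots,n\}$, choose $t_{n+1-i}=r^{i/2}b_i$ and let $C_0^L\to\infty$. Then $\E|e_n^L|^2/C_n^L\to b^T\mathcal Tb/|b|^2$, and the supremum of this quotient over $n$ and $b$ is $\kappa^D$. Finally, take $p$ independent copies of this system with $\rho=1$ and $\gamma\uparrow1$. Their Mahalanobis error approaches $p/(r-1)$.
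\end{proof}

\begin{remark}
By \eqref{kappaDbound}, the inflation $r=2$ gives $\kappa^D\leq1$ for every system, and no smaller inflation does. When the coefficients depend on the large scale noise, Proposition \ref{prop:adapt}(ii) shows that Theorem \ref{thm:Dmaha}(i) is optimal up to the factor $(p-1)/p$ even for $\rho=\gamma=0$.
\end{remark}

\section{Comparison with the optimal filter}\label{sec:optimal}
Fidelity bounds are useful when the covariance estimators are themselves controlled. Recursion \eqref{RKF} can be written as
\begin{equation}\label{ref}
C^a_{n+1}=\Kalman_n\big(rA_n\PL C_n^a\PL A_n^T+Q_n\big),\qquad C_0^a:=C_0/r .
\end{equation}
So $C_n^a$ is exactly the Kalman covariance of a system with dynamics $\sqrt rA_n\PL$ and noise covariance $Q_n$. Any a priori bound for that Riccati equation bounds $C_n^a$, and hence also $\delta$. Without inflation we can compare with $R_n$ directly. For DRKF the argument is Watson's bound on the efficiency of ordinary least squares \cite{Wat55}.

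\begin{theorem}\label{thm:optimal}
Let $r=1$ and let the noises be system independent. Suppose that, given $\F^c$, $X_0\sim\N(\mu_0,R_0)$.
\begin{enumerate}[(i)]
\item For RKF, let $R_0=C_0^+$, $\PS A_n\PL\equiv0$ and $\PS Q_n\PS\equiv D_S$. If Assumption \ref{aspt} holds with $\rho<\frac12$, then
\[
\Ec e_n\otimes e_n\preceq\frac{1+\rho}{(1-\rho)(1-2\rho)}\,R_n .
\]
\item For DRKF, let $R_0=\diag(C_0^L,V_0)$, and let $R_n^L$ be the large scale block of $R_n$. If \eqref{gap} holds with $\rho<1$, then
\[
\Ec e_n^L\otimes e_n^L\preceq\Big(\frac{1+\rho^2}{1-\rho^2}\Big)^2R_n^L .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Condition on $\F^c$ and subtract the means, so that $\mu_0=0$ and $B_k=0$. Put $\tau=(1+\rho)/(1-\rho)$. Recall that $f^TR_nf$ is the least variance of $f^TX_n$ minus a linear function of $Y_1,\dots,Y_n$. To whiten a vector, we use coordinates on the range of its covariance.

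(i) Let $\Xi_k=A_{k-1}\PS X_{k-1}+\xi_k$, so that $X_k=A_{k-1}\PL X_{k-1}+\Xi_k$. Since $\PS X_k=\PS\Xi_k$, we have $\Xi_{k+1}=A_k\PS\Xi_k+\xi_{k+1}$. By induction, $\Xi_k$ has covariance $Q_{k-1}$. After whitening, the sequence $\Xi_k$ satisfies the hypotheses of Lemma \ref{lem:AR}, by \eqref{feedback}.

Let $\mathbf v$ consist of the separately whitened vectors $\PL X_0$, $\Xi_k$ and $\zeta_k$ for $k\leq n$. Its covariance $\Omega$ satisfies $\Omega\succeq\tau^{-1}I$. The variables $X_n,Y_1,\dots,Y_n$ are linear functions of $\mathbf v$. If $\mathbf v$ had covariance $I$, these functions would form the system associated with \eqref{ref}, and the least variance would be $f^TC_n^af$. Therefore $R_n\succeq\tau^{-1}C_n^a$. Theorem \ref{thm:cov} and Proposition \ref{prop:kappa}(ii), with $\delta=0$, finish the proof.

(ii) Now let $\mathbf v$ consist of the whitened $X_0^L$, $\xi_k^L$, $\zeta_k$ and $\Delta_k$ for $1\leq k\leq n$. By Lemma \ref{lem:AR}, $\tau^{-1}I\preceq\Omega\preceq\tau I$. The errors of linear estimators of $f^TX_n^L$ have the form $\ell^T\mathbf v$, where $\ell$ ranges over an affine space $\mathcal A$. If $\Omega$ were $I$, DRKF would be the Kalman filter. So its error corresponds to the shortest vector $\ell_0\in\mathcal A$, and $\ell^T\ell_0=|\ell_0|^2$ for all $\ell\in\mathcal A$. By Cauchy--Schwarz and the Kantorovich inequality \cite{HJ13},
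\[
|\ell_0|^4\leq(\ell^T\Omega\ell)(\ell_0^T\Omega^{-1}\ell_0),\qquad
(\ell_0^T\Omega\ell_0)(\ell_0^T\Omega^{-1}\ell_0)\leq\tfrac14(\tau+\tau^{-1})^2|\ell_0|^4 .
\]
Hence $\ell_0^T\Omega\ell_0\leq\frac14(\tau+\tau^{-1})^2\,\ell^T\Omega\ell$. Minimize over $\ell\in\mathcal A$, and note that $\frac12(\tau+\tau^{-1})=(1+\rho^2)/(1-\rho^2)$.
\end{proof}

\section{Application to stochastic turbulence}\label{sec:example}
Consider the linearized turbulence model of \cite[Section 6.3]{MT}. In one step, the $k$-th Fourier mode is rotated, damped by a factor $e^{-\lambda_k}$, and forced by isotropic noise. The small scales are the modes $|k|\geq N$. Let $D_S$ be any positive multiple of the identity on each of these modes, and let $V_0$ be the equilibrium covariance. Then \eqref{feedback} and \eqref{gap} hold with
\[
\delta=0,\qquad\rho=\max_{|k|\geq N}e^{-\lambda_k},
\]
whatever the rotation angles, the large scale dynamics and the observation network. The parameters used in \cite{MT} give $\lambda_k\geq10^{-3}k^2$ and $r=1.2$.

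For RKF we have $\rho_*\approx0.704$, so Theorems \ref{thm:cov} and \ref{thm:maha} give uniform bounds as soon as $N\geq19$. This includes the equilibrium prior. The criterion of \cite{MT} led to $N\approx25$, together with a $D_S$ about fifteen times the energy of each mode. For system independent noises, $N\geq27$ suffices with no inflation at all.

For DRKF, \cite{MT} suggested $N\approx65$. Theorem \ref{thm:optimal} shows that the uninflated filter is then within a factor $1.001$ of the optimal covariance in every large scale direction. At $N=40$ the factor is $1.18$.

In the jet flow variant of the model, the rotation angles depend on past observations. The DRKF theorem of \cite{MT} does not cover this case, while Theorems \ref{thm:maha} and \ref{thm:Dmaha}(ii) both do.

\section{Conclusion and discussion}
The fidelity of RKF does not require the reduction to enlarge the covariance. In the worst case it is governed by the single number $\Lambda$, and the best covariance constant is given by a scalar recursion. DRKF has no such threshold once $r>1$, and its best constants are explicit. Two limitations should be kept in mind.
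\begin{itemize}
\item The constant $\kappa_n$ is exact, but for $r>1$ we have no closed form for $\sup_n\kappa_n$. When $\delta=0$, Proposition \ref{prop:kappa} determines it within a factor $2\rho_*<2$. In Theorem \ref{thm:maha} the range $\Lambda<1$ is sharp, but we do not claim that the factor $2(d+q)$ is.
\item Optimality refers to the worst system with given constants. A particular observation network may keep RKF stable when $\Lambda>1$. Also, when the large scales force the small ones, evaluating $\delta$ requires a bound for the Riccati equation \eqref{ref}.
\end{itemize}

\appendix
\section{Scalar and matrix inequalities}
\begin{lemma}\label{lem:weight}
There is an $\alpha\in(0,2]$ for which \eqref{weight} holds for all $\theta\in[0,\pi/2]$. If $\delta=0$, one can take $\alpha=2$.
\end{lemma}
\begin{proof}
Put $x=\sin^2\theta$. If $\delta=0$ and $4r\rho^2\leq1$, then with $\alpha=2$,
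\[
G_1G_2\leq r^{-1}(1-x/2)(1+x/2)\leq r^{-1}=\Lambda^2 .
\]

In all other cases, $m(\theta,\theta)$ is maximized at some $\theta_*\in(0,\pi/2)$. For $\delta=0$, the maximizer is given by $\cos\theta_*=1/(2\rho\sqrt r)$. For $\delta>0$, the derivative of $m(\theta,\theta)$ is $\delta$ at $0$ and $-r^{-1/2}-\delta$ at $\pi/2$. Choose
\[
\alpha=\frac{\tan\theta_*}{\sqrt r\,g(\theta_*)}>0 .
\]
By Cauchy--Schwarz, $G_1G_2\geq m(\theta,\theta)^2$, and this choice gives equality at $\theta_*$. So $\theta_*$ is a critical point of $G_1G_2$. As functions of $x$, $G_1$ is affine and positive, and
\[
G_2=r^{-1}+\alpha\big(\delta^2(1-x)+\rho^2x+2\delta\rho\sqrt{x(1-x)}\big)
\]
is concave and positive. Hence $\log(G_1G_2)$ is concave in $x$, and the critical point is a global maximum, where $G_1G_2=\Lambda^2$.

Finally, stationarity of $m(\theta,\theta)$ reads $r^{-1/2}\sin\theta_*=g\cos\theta_*+g'\sin\theta_*$. Thus $\alpha=1+g'\tan\theta_*/g$. We have $g'\tan\theta_*\leq\rho\sin\theta_*\leq g$, with equality throughout if $\delta=0$.
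\end{proof}

The next lemma collects standard facts from least squares theory \cite{KSH00}.

\begin{lemma}\label{lem:maha}
Let $C$ and $W$ be positive semidefinite.
\begin{enumerate}[(a)]
\item If $C=LL^T$, then $\|x\|_C=\inf\{|z|:Lz=x\}$.
\item $\|Fx+v\|^2_{FCF^T+W}\leq\|x\|_C^2+\|v\|_W^2$.
\item If $FCF^T\preceq\lambda W$ and $x\in\ran C$, then $\|Fx\|_W^2\leq\lambda\|x\|_C^2$.
\item If $\E v\otimes v\preceq W$, then $\E\|v\|_W^2\leq\operatorname{rank}W$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x\in\ran C$, the shortest solution of $Lz=x$ is $L^TC^{-1}x$, which gives (a). For (b), apply (a) with $L=[FC^{1/2},W^{1/2}]$. In (c), we have $Fx\in\ran W$ and $\|W^{-1/2}FC^{1/2}\|^2\leq\lambda$. In (d), $v\in\ran W$ a.s., and $\E\|v\|_W^2=\operatorname{tr}(W^{-1}\E v\otimes v)$.
\end{proof}

\begin{lemma}\label{lem:AR}
Let $v_1,\dots,v_n$ be centered random vectors, each with identity covariance. Suppose $v_{k+1}-\Theta_kv_k$ is independent of $v_1,\dots,v_k$, where $\|\Theta_k\|\leq\rho<1$. Then the covariance $\Omega$ of $\mathbf v=(v_1,\dots,v_n)$ satisfies
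\[
\frac{1-\rho}{1+\rho}I\preceq\Omega\preceq\frac{1+\rho}{1-\rho}I .
\]
\end{lemma}
\begin{proof}
Let $\Theta$ be the block subdiagonal matrix with blocks $\Theta_k$, so $\|\Theta\|\leq\rho$. The vector $(I-\Theta)\mathbf v$ has covariance $I-\Theta\Theta^T$. Any $x$ can be written as $y-\Theta^Ty$, and then $x^T\Omega x=|y|^2-|\Theta^Ty|^2$. The claim follows because $|x|$ lies between $|y|-|\Theta^Ty|$ and $|y|+|\Theta^Ty|$.
\end{proof}

\end{document}
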